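\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propo}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}^{1}}
\newcommand{\T}{T^{*}\mathbb{P}^{1}}
\newcommand{\Gt}{\widetilde{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\modL}{\mathrm{mod}\text{-}\Lambda}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\tr}{tr}

\begin{document}
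\title{The projective McKay correspondence by homogenization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a finite subgroup of $PSL_{2}(\C)$, Brav \cite{brav} proved that every
height function on the McKay graph yields a derived equivalence from
equivariant sheaves on $\T$ to modules over the preprojective algebra, and
that spherical twists connect these equivalences.

We give a short, elementary proof. Setting the fibre coordinate $t$ equal to
$1$ identifies the endomorphism algebra of each of Brav's tilting bundles with
one fixed algebra of polynomial matrices. The inverse equivalence homogenizes
these matrices, and the spherical twists come from multiplication by $t$.
Neither Koszul duality nor the correspondence for $\PP$ is used.
\end{abstract}

\section{Introduction}

McKay \cite{mck} discovered that the irreducible representations $W_{i}$,
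$i\in I$, of a finite group $G\subset SL(V)$, $V=\C^{2}$, are the vertices of
an affine Dynkin diagram $\Gamma$ with
$n_{ij}=\dim\Hom_{G}(W_{i},W_{j}\otimes V)$ edges joining $i$ and $j$.
Modules over the preprojective algebra $\Pi_{\Gamma}$ of this diagram describe
the $G$-equivariant sheaves on $V$ \cite{rv,cbh} and, up to derived
equivalence, the sheaves on the minimal resolution of $V/G$ \cite{kv}.

Suppose from now on that $-1\in G$, and put $\Gt=G/\{\pm1\}$. Every finite
subgroup of $PSL_{2}(\C)$ has this form. Kirillov \cite{kir} attached to each
height function $h:I\to\mathbb{Z}$ (see Section~\ref{sectheights}) the bundles
$F_{i}^{h}=W_{i}\otimes\OO(h(i))$ on $\PP=\mathbb{P}(V)$, and used them to
identify $D^{b}_{\Gt}(\PP)$ with the derived category of a quiver on $\Gamma$.
Brav \cite{brav} pulled their sum back to a bundle $\F^{h}$ on $\T$. His main
theorem \cite[Theorem 4.1, Proposition 4.5]{brav} is that
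$$R\Psi_{h}=\RHom_{G}(\F^{h},-):\ D^{b}_{\Gt}(\T)\longrightarrow
D^{b}(\Pi_{\Gamma})$$
is an equivalence for every $h$. He also showed that the resulting hearts, and
their simple objects, are carried to one another by spherical twists
\cite[Theorem 5.8]{brav}.

\medskip

Our purpose is to prove these results more simply. The argument rests on the
fact that a walk in $\Gamma$ from $i$ to $j$ has at least $|h(j)-h(i)|$ steps.
It follows that an equivariant polynomial map $V\to\Hom(W_{i},W_{j})$ of
degree $m$, multiplied by
$$t^{(m+h(i)-h(j))/2},$$
has no pole along the zero section $t=0$ of $\T$. This computes the
endomorphisms of $\F^{h}$, and the same inequality kills its self-extensions,
for all heights at once (Theorem~\ref{main}). When two height functions differ
at one vertex, multiplication by $t$ embeds one bundle in the other, and the
resulting short exact sequence is the triangle defining an inverse twist
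(Theorem~\ref{twist}). We obtain the relation between the equivalences as an
isomorphism of functors on all of $D^{b}_{\Gt}(\T)$, from which the statements
about simples and hearts follow.

The table compares the two proofs.

\begin{center}
\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{p{2.9cm}|p{5.4cm}|p{3.9cm}}
Step & In \cite{brav} & Here\\
\hline\hline
Vanishing of $\Ext^{1}$ & Induction on reflections, using Kirillov's
path algebra & Length of a walk\\
\hline
Endomorphism algebra & Molien series, Koszul duality, uniqueness of the
$\Ext$-algebra of a $\Gamma$-configuration & Length of a walk; set $t=1$\\
\hline
Generation & Resolution of the diagonal, Euler sequence, induction on
reflections & Euler sequence and ampleness\\
\hline
Twists & Case analysis of simples on $\PP$ and again on $\T$ &
Multiplication by $t$\\
\hline
\end{tabular}
\end{center}

\begin{rem}
The closest earlier argument is the window method of Herbst-Hori-Page as
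presented by Segal \cite[Section 1.1]{segal}; see also \cite{ds,hls} and
\cite[1.18--1.19]{bh}. For the weights $(1,1,-2)$ it treats $G=\{\pm1\}$, and
its equivariant form applies to height functions with only two values. From it
we borrow the generation argument and the idea of computing a twist on
generating bundles. Our contribution is the observation that the bound on walks
can replace the bound on the width of a window, so that an arbitrary height
requires no additional work. Kirillov already interprets morphisms on $\PP$ as
paths, and Section~\ref{sectheights} is an elementary fragment of his theory.

There are two other routes to parts of the theorem. Applying \cite{bkr} twice
gives a single equivalence, with no reference to heights, a remark credited in
\cite{brav} to Khovanov and Huerfano. One can also identify
$\End_{G}(\F^{h})$ by combining Kirillov's equivalence with the description of
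$\Pi_{\Gamma}$ through the Auslander-Reiten translation \cite{bgl}. Both routes
start from another derived McKay correspondence, which we do not need.
\end{rem}

So that nothing specific to the McKay correspondence is assumed,
Section~\ref{sectaffine} proves the classical presentation of the algebra of
equivariant polynomial matrices, uniformly in $\Gamma$. A reader who knows it
needs only the notation from that section. Section~\ref{sectheights} contains
the inequality, Section~\ref{sectcotan} the equivalences and
Section~\ref{secttwists} the twists. Beyond textbook algebra and geometry, we
quote only the splitting of idempotents in bounded derived categories
\cite{bs} and the formal properties of twist functors \cite{st}.

\section{The affine correspondence and the preprojective algebra}
\label{sectaffine}

Let $x,y$ be a basis of $U=V^{*}$, and let $S=\C[x,y]=\bigoplus_{m}S_{m}$,
with $S_{m}=0$ for $m<0$. The skew form $\epsilon$ on $U$ with
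$\epsilon(x,y)=1$ is $G$-invariant, so $U\simeq V$ and each $S_{m}$ is
self-dual. Define $p(i)\in\{0,1\}$ by letting $-1\in G$ act on $W_{i}$ as
$(-1)^{p(i)}$. Each edge of $\Gamma$ joins vertices of opposite parity; in
particular there are no loops.

Put $W=\bigoplus_{i}W_{i}$, let $e_{i}$ be the projection onto $W_{i}$, and
consider the graded algebra
$$\Lambda=(\End W\otimes S)^{G},\qquad
e_{j}\Lambda_{m}e_{i}=\Hom_{G}(W_{i},W_{j}\otimes S_{m}).$$
It is finite over $S^{G}$, hence Noetherian. We write $\modL$ for the category
of finitely generated right modules and $D^{b}(\Lambda)$ for its bounded
derived category.

\begin{lemma}\label{morita}
The functor $\Hom_{G}(W\otimes\OO_{V},-):\Coh_{G}(V)\to\modL$ is an
equivalence, and $\Lambda$ has global dimension at most $2$.
\end{lemma}

\begin{proof}
On equivariant $S$-modules the functor is $M\mapsto\Hom_{G}(W,M)$, which is
exact and faithful. So $W\otimes S$ is a finitely generated projective
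generator, with endomorphism algebra $\Lambda$, and Morita's theorem applies.
Since taking invariants is exact, an equivariant module that is projective over
$S$ is equivariantly projective. Hilbert's syzygy theorem gives the bound.
\end{proof}

Orient the edges of $\Gamma$ from odd to even vertices, and add a reverse arrow
$\bar a$ for each arrow $a$. The \emph{preprojective algebra} $\Pi_{\Gamma}$ is
the path algebra of this doubled quiver modulo
$\rho=\sum_{a}(a\bar a-\bar aa)$. The substitution
$(a,\bar a)\mapsto(\bar a,-a)$ on an edge shows that the orientation is
immaterial, and exchanging each $a$ with $\bar a$ gives
$\Pi_{\Gamma}\simeq\Pi_{\Gamma}^{\rm op}$.

The next result is due to Reiten and Van den Bergh \cite{rv}. The proof is a
variant of that of Crawley-Boevey and Holland \cite{cbh}; compare also
\cite{mov}.

\begin{propo}\label{preproj}
There is an isomorphism of graded algebras $\Lambda\simeq\Pi_{\Gamma}$ taking
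the $e_{i}$ to the vertex idempotents.
\end{propo}

\begin{proof}
For a representation $M$ put
$A(M)=(\End W\otimes M)^{G}=\Hom_{G}(W,W\otimes M)$, and let
$A_{m}=A(U^{\otimes m})$, so that $A_{0}=\bigoplus_{i}\C e_{i}$. Tensor the
isotypic decomposition $W\otimes M=\bigoplus_{k}A(M)e_{k}\otimes W_{k}$ with a
representation $N$ and apply $\Hom_{G}(W,-)$. This shows that multiplication is
an isomorphism
$$A(M)\otimes_{A_{0}}A(N)\simeq A(M\otimes N).$$
Hence $A=\bigoplus_{m}A_{m}$ is the tensor algebra of $A_{1}$ over $A_{0}$.
Now $S$ is the tensor algebra of $U$ modulo the invariant element
$\omega=x\otimes y-y\otimes x$. By the same isomorphism and the exactness of
$A(-)$, the algebra $\Lambda$ is $A$ modulo the elements $e_{i}\otimes\omega$.

It remains to choose arrows. Write $b\in A_{1}$ as
$b_{x}\otimes x+b_{y}\otimes y$, and let
$$b*c=b_{x}c_{y}-b_{y}c_{x}\in A_{0}$$
be the contraction of $bc$ with $\epsilon$. The form $\tr(b*c)$ on $A_{1}$ is
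symplectic, being the restriction to invariants of an invariant symplectic form
on $\End W\otimes U$. It pairs the $n_{ij}$-dimensional space
$e_{j}A_{1}e_{i}$ only with $e_{i}A_{1}e_{j}$. Put $r_{i}=\dim W_{i}$. For $i$
odd and $j$ even, choose bases $\{a\}$ of $e_{j}A_{1}e_{i}$ and $\{\bar a\}$ of
$e_{i}A_{1}e_{j}$ with $\tr(a*\bar b)=r_{i}r_{j}\delta_{ab}$. These identify
$A$ with the path algebra of the doubled quiver.

To compute $\rho$, let $u\otimes v\in U\otimes U$ act on $U$ by
$w\mapsto\epsilon(v,w)u$. This identifies $A_{2}$ with $\End_{G}(W\otimes U)$,
in such a way that $\omega$ acts as $-1$ and $(bb')\circ c=b\,(b'*c)$ for
$b,b',c\in A_{1}$. Let $c\in e_{j}A_{1}e_{i}$ be any arrow of the doubled
quiver. Since $b'*c=r_{i}^{-1}\tr(b'*c)\,e_{i}$, only one term of
$\rho\circ c$ survives. It is $a\,(\bar a*a)$ if $c=a$, and
$-\bar a\,(a*\bar a)$ if $c=\bar a$. In both cases $\rho\circ c=-r_{j}c$. The
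images of these maps $c:W_{i}\to W_{j}\otimes U$ span $W_{j}\otimes U$, so
$$\rho=\sum_{j}r_{j}\,e_{j}\otimes\omega.$$
Thus $\rho$ generates the same ideal as the $e_{j}\otimes\omega$.
\end{proof}

\subsection{The vertex simples}

Let $P_{i}=e_{i}\Lambda$ and $L_{i}=e_{i}\Lambda/e_{i}\Lambda_{>0}$. Under
Lemma~\ref{morita} they correspond to $W_{i}\otimes\OO_{V}$ and to the
skyscraper $W_{i}\otimes\OO_{0}$. The Koszul complex of $x,y$, tensored with
$W_{i}$, is therefore a resolution
\begin{equation}\label{koszul}
0\to P_{i}\to\bigoplus_{j}P_{j}^{\oplus n_{ij}}\to P_{i}\to L_{i}\to0
\end{equation}
whose differentials have entries in $\Lambda_{1}$. The existence of such linear
resolutions says that $\Lambda$ is Koszul in the sense of \cite{bgs}. The
functor $\Hom_{\Lambda}(-,L_{j})$ kills the differentials, so
\begin{equation}\label{config}
\sum_{k}q^{k}\dim\Ext^{k}_{\Lambda}(L_{i},L_{j})
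=\delta_{ij}+n_{ij}\,q+\delta_{ij}\,q^{2}.
\end{equation}
As in \cite{brav}, a collection with $\Ext$ groups of these dimensions is
called a \emph{$\Gamma$-configuration of spherical objects}.

\section{Height functions and bundles on $\PP$}\label{sectheights}

We regard $\Gt$-sheaves on $\PP$ or $\T$ as $G$-sheaves on which $-1$ acts
trivially. Their $\Ext$ groups, written $\Ext_{G}$, are the invariants in the
ordinary ones. The bundle $W_{i}(n)=W_{i}\otimes\OO(n)$ is a $\Gt$-sheaf
exactly when $n\equiv p(i)\pmod 2$.

A \emph{height function} is a map $h:I\to\mathbb{Z}$ that is congruent to $p$
modulo $2$ and changes by $\pm1$ along every edge. Put
$F_{i}^{h}=W_{i}(h(i))$.

\begin{lemma}\label{walk}
If $e_{j}\Lambda_{m}e_{i}\neq0$, then every height function $h$ satisfies
$$m\geq|h(j)-h(i)|\qquad\text{and}\qquad m\equiv h(j)-h(i)\pmod 2.$$
\end{lemma}

\begin{proof}
The representation $W_{i}$ occurs in $W_{j}\otimes S_{m}$, hence in
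$W_{j}\otimes V^{\otimes m}$. So a walk of $m$ steps joins $i$ to $j$, and each
step changes $h$ by $\pm1$.
\end{proof}

\begin{lemma}\label{line}
Let $\ell=h(j)-h(i)$. For $d\geq0$ and $k>0$,
$$\Hom_{G}(F_{i}^{h},F_{j}^{h}(2d))=e_{j}\Lambda_{\ell+2d}e_{i},\qquad
\Ext^{k}_{G}(F_{i}^{h},F_{j}^{h}(2d))=0.$$
\end{lemma}

\begin{proof}
As representations of $SL(V)$, the cohomology groups of $\OO(n)$ are
$H^{0}=S_{n}$ and $H^{1}\simeq S_{-n-2}^{*}\simeq S_{-n-2}$. Taking
$n=\ell+2d$ gives the first formula and identifies $\Ext^{1}_{G}$ with
$e_{j}\Lambda_{-\ell-2d-2}e_{i}$. This vanishes by Lemma~\ref{walk}, since
$-\ell-2d-2<|\ell|$.
\end{proof}

\section{The correspondence for $\T$}\label{sectcotan}

The surface $X=\T$ is, equivariantly, the total space of $\OO(-2)$. Write
$\pi:X\to\PP$ for the bundle map, $s$ for its zero section, and $Z=s(\PP)$. The
tautological section $t$ of $\pi^{*}\OO(-2)$ is invariant, its zero scheme is
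$Z$, and
$$\pi_{*}\OO_{X}=\bigoplus_{d\geq0}\OO(2d)\,t^{d}.$$
Put $\F_{i}^{h}=\pi^{*}F_{i}^{h}$ and $\F^{h}=\bigoplus_{i}\F_{i}^{h}$.

\begin{theorem}\label{main}
Let $h$ be any height function. Setting $t=1$ gives an isomorphism
$\End_{G}(\F^{h})\simeq\Lambda$, and
$$R\Psi_{h}=\RHom_{G}(\F^{h},-):\ D^{b}_{\Gt}(\T)\longrightarrow
D^{b}(\Lambda)\simeq D^{b}(\Pi_{\Gamma})$$
is an equivalence.
\end{theorem}

Right $\Lambda$-modules are thus left modules over the algebra
$B_{h}=\End_{G}(\F^{h})^{\rm op}$ of \cite{brav}, and
$B_{h}\simeq\Pi_{\Gamma}^{\rm op}\simeq\Pi_{\Gamma}$ by
Proposition~\ref{preproj}.

\begin{proof}
Let $\ell=h(j)-h(i)$. As $\pi$ is affine,
$$\Ext^{k}_{G}(\F_{i}^{h},\F_{j}^{h})
=\bigoplus_{d\geq0}\Ext^{k}_{G}(F_{i}^{h},F_{j}^{h}(2d))\,t^{d}.$$
By Lemma~\ref{line} this is zero for $k>0$, and for $k=0$ it is
$\bigoplus_{d\geq0}e_{j}\Lambda_{\ell+2d}e_{i}\,t^{d}$. By Lemma~\ref{walk},
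every non-zero graded piece of $e_{j}\Lambda e_{i}$ appears in that sum, so
setting $t=1$ is a bijection $\End_{G}(\F^{h})\to\Lambda$. It respects
products, because composition is multiplication of matrices over $\C[x,y,t]$.
Its inverse is homogenization:
\begin{equation}\label{homog}
b\longmapsto b\,t^{(m+h(i)-h(j))/2}\qquad(b\in e_{j}\Lambda_{m}e_{i}).
\end{equation}

By Lemma~\ref{morita}, $D^{b}(\Lambda)$ is the homotopy category of bounded
complexes $P$ of finitely generated projectives. Define
$$\Theta_{h}:D^{b}(\Lambda)\to D^{b}_{\Gt}(X),\qquad
\Theta_{h}P=P\otimes_{\Lambda}\F^{h}.$$
The terms of $\Theta_{h}P$ are summands of finite sums of copies of $\F^{h}$.
So the computation above shows that $\RHom_{G}(\Theta_{h}P,\Theta_{h}P')$ is
given by the complex $\Hom^{\bullet}_{\Lambda}(P,P')$. Therefore $\Theta_{h}$
is fully faithful and $R\Psi_{h}\Theta_{h}\simeq{\rm id}$. It remains to prove
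that the essential image $\mathcal{C}$ of $\Theta_{h}$ contains every coherent
$\Gt$-sheaf. Note that $\mathcal{C}$ is triangulated. It is also closed under
summands, since idempotents split in the bounded derived category of an abelian
category \cite{bs}.

First, $\pi^{*}W_{i}(n)\in\mathcal{C}$ for all $i$ and all $n\leq h(i)$ of
parity $p(i)$. We use descending induction on $n$. If $n=h(i)$, the bundle is
$\Theta_{h}P_{i}$. Otherwise $n+2\leq h(i)$, and $n+1\leq h(j)$ for each
neighbour $j$ of $i$. The claim then follows from the Euler sequence, tensored
with $W_{i}(n)$ and pulled back to $X$:
$$0\to\pi^{*}W_{i}(n)\to\bigoplus_{j}\pi^{*}W_{j}(n+1)^{\oplus n_{ij}}
\to\pi^{*}W_{i}(n+2)\to0.$$

Now let $M$ be a coherent $\Gt$-sheaf. Since $\pi$ is affine, $\pi^{*}\OO(1)$
is ample. For $n\ll0$, the sheaf $M\otimes\pi^{*}\OO(-n)$ is therefore
generated by a finite dimensional $G$-stable space of sections, on which $-1$
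acts as $(-1)^{n}$. So $M$ is a quotient of a finite sum of the bundles just
considered. Repeating this twice gives an exact sequence
$$0\to K\to N_{2}\to N_{1}\to N_{0}\to M\to0$$
with each $N_{k}\in\mathcal{C}$, and hence a triangle
$N_{\bullet}\to M\to K[3]$. The second map is zero, because $\Ext^{3}$ vanishes
between coherent sheaves on a smooth surface. Thus $M$ is a summand of
$N_{\bullet}\in\mathcal{C}$.
\end{proof}

Put $\E_{i}^{h}=\Theta_{h}L_{i}$. As $\Gamma$ has no loops, $L_{i}$ is the only
one-dimensional module concentrated at $i$. So $\E_{i}^{h}$ is determined up to
isomorphism by
\begin{equation}\label{dual}
\RHom_{G}(\F_{j}^{h},\E_{i}^{h})=
\begin{cases}\C&\text{if }j=i,\\ 0&\text{if }j\neq i.\end{cases}
\end{equation}
In \cite{brav} the same symbol denotes $s_{*}E_{i}^{h}$, where $E_{i}^{h}$ is
the object on $\PP$ satisfying \eqref{dual} with $F_{j}^{h}$ in place of
$\F_{j}^{h}$. The two definitions agree by adjunction, since
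$s^{*}\F_{j}^{h}=F_{j}^{h}$.

Let $\D\subset D^{b}_{\Gt}(X)$ consist of the complexes whose cohomology has
set-theoretic support in $Z$, and let $\B_{h}=\D\cap\Theta_{h}(\modL)$.

\begin{propo}\label{simples}
The $\E_{i}^{h}$ are a $\Gamma$-configuration of spherical objects. The algebra
$B_{h}$, graded by degree in $x,y$, is Koszul, and its Koszul dual is their
$\Ext$-algebra. The category $\B_{h}$ is the heart of a bounded $t$-structure
on $\D$; it has finite length and its simple objects are the $\E_{i}^{h}$.
\end{propo}

\begin{proof}
The first two assertions are \eqref{config} and \eqref{koszul}, transported by
Theorem~\ref{main}. For the last, let $f\in S^{G}$ be homogeneous of positive
degree, necessarily an even number $2d$. By \eqref{homog}, $\Theta_{h}$ takes
multiplication by $f$ to multiplication by the function $ft^{d}$. The common
zero set of all such $f$ is $\{0\}\subset V$, so that of the $ft^{d}$ is
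$Z\subset X$. An endomorphism in a bounded derived category is nilpotent if and
only if it is nilpotent on cohomology. Hence $\Theta_{h}P\in\D$ if and only if
the cohomology modules of $P$, viewed as sheaves on $V$, are supported at the
origin. Such modules are precisely the finite iterated extensions of the
$L_{i}$.
\end{proof}

\begin{example}
Take $G=\{\pm1\}$ and $h=p$, so that $\F^{h}=\OO_{X}\oplus\pi^{*}\OO(1)$. The
arrows homogenize to $x,y$ in one direction and to $xt,yt$ in the other. At the
even vertex, \eqref{koszul} becomes
$$\OO_{X}\xrightarrow{\ (x,\,y)\ }\pi^{*}\OO(1)^{\oplus2}
\xrightarrow{\ (yt,\,-xt)\ }\OO_{X},$$
which is a resolution of $\OO_{Z}$.
\end{example}

\section{Change of height and spherical twists}\label{secttwists}

A vertex $i$ is a \emph{sink} of $h$ if all its neighbours are higher, and a
\emph{source} if they are all lower. Adding $2$ to the height of a sink gives a
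height function $\sigma_{i}^{+}h$, of which $i$ is a source. The inverse
operation is written $\sigma_{i}^{-}$.

These operations connect any two height functions $h\neq\tilde h$, by the
following argument from \cite[Section 2]{kir}. We may assume that
$h(i)>\tilde h(i)$ for some $i$, and we choose such an $i$ with $h(i)$ maximal.
A higher neighbour $j$ would satisfy $h(j)>\tilde h(i)+1\geq\tilde h(j)$,
contradicting maximality. So $i$ is a source, and passing to $\sigma_{i}^{-}h$
decreases $\sum_{j}|h(j)-\tilde h(j)|$. It therefore suffices to compare the
equivalences across a single operation.

For $\E\in\D$, Seidel and Thomas \cite[Section 2]{st} define endofunctors of
$D^{b}_{\Gt}(X)$ by
\begin{align*}
T_{\E}M&=\Cone\bigl(\RHom_{G}(\E,M)\otimes\E\to M\bigr),\\
T'_{\E}M&=\Cone\bigl(M\to\RHom_{G}(M,\E)^{*}\otimes\E\bigr)[-1],
\end{align*}
the cones of evaluation and coevaluation being formed on complexes. We use two
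formal properties: shifting $\E$ does not change these functors up to
isomorphism, and $T'_{\E}$ is left adjoint to $T_{\E}$. Their invertibility in
our situation will come out of the proof.

\begin{theorem}\label{twist}
Let $i$ be a sink of $h$ and $h'=\sigma_{i}^{+}h$; equivalently, let $i$ be a
source of $h'$ and $h=\sigma_{i}^{-}h'$. Then $\E_{i}^{h}\simeq s_{*}F_{i}^{h}$
and $\E_{i}^{h'}\simeq\E_{i}^{h}[1]$. The twist
$T=T_{\E_{i}^{h}}\simeq T_{\E_{i}^{h'}}$ is an autoequivalence of
$D^{b}_{\Gt}(\T)$, and
$$R\Psi_{h'}\simeq R\Psi_{h}\circ T.$$
Consequently $T(\E_{j}^{h'})\simeq\E_{j}^{h}$ for all $j$, and
$T(\B_{h'})=\B_{h}$.
\end{theorem}

\begin{proof}
Put $\E=s_{*}F_{i}^{h}$. By adjunction and Lemma~\ref{line},
$$\RHom_{G}(\F_{j}^{h},\E)=\RHom_{G}(F_{j}^{h},F_{i}^{h})
=e_{i}\Lambda_{h(i)-h(j)}e_{j}.$$
For $j=i$ this is $\C$. For $j\neq i$ we have $h(i)-h(j)<h'(i)-h'(j)$, so it
vanishes by Lemma~\ref{walk} applied to $h'$. Thus $\E\simeq\E_{i}^{h}$ by
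\eqref{dual}.

Let $\tau:\F^{h'}\to\F^{h}$ be multiplication by $t$ on the $i$th summand and
the identity on the others. Since $t$ cuts out $Z$, the sequence
\begin{equation}\label{modification}
0\to\F^{h'}\xrightarrow{\ \tau\ }\F^{h}\to\E\to0
\end{equation}
is exact. The map $\tau$ is $\Lambda$-linear: for
$b\in e_{k}\Lambda_{m}e_{j}$, formula \eqref{homog} shows that $\tau b$ and
$b\tau$ both equal $b\,t^{(m+h'(j)-h(k))/2}$. So for a finitely generated
projective module $P$ we have maps
$$0\to\Theta_{h'}P\xrightarrow{\ 1\otimes\tau\ }\Theta_{h}P
\xrightarrow{\ \rm coev\ }\Hom_{G}(\Theta_{h}P,\E)^{*}\otimes\E\to0,$$
natural in $P$. For $P=\Lambda$ this is \eqref{modification}, because
$\Hom_{G}(\F^{h},\E)$ is spanned by the quotient map. By additivity it is exact
for every $P$, and it extends termwise to a natural short exact sequence for
bounded complexes of projectives. For such a complex,
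$\Hom^{\bullet}_{G}(\Theta_{h}P,\E)\to\RHom_{G}(\Theta_{h}P,\E)$ is a natural
quasi-isomorphism, as $\Ext^{>0}_{G}(\F^{h},\E)=0$. The kernel of a surjection
of complexes is naturally quasi-isomorphic to its cone shifted by $-1$, so
$$\Theta_{h'}\simeq T'_{\E}\circ\Theta_{h}.$$

By Theorem~\ref{main}, $T'_{\E}$ is therefore an equivalence, and its adjoint
$T_{\E}$ is its inverse. Inverting gives
$R\Psi_{h'}\simeq R\Psi_{h}\circ T_{\E}$. Evaluating on $L_{j}$ gives
$T_{\E}(\E_{j}^{h'})\simeq\E_{j}^{h}$, and the assertion about hearts follows
from Proposition~\ref{simples}. Finally, by \eqref{config} the coevaluation of
$\E$ itself is the inclusion $\E\to\E\oplus\E[2]$, whence
$\E_{i}^{h'}\simeq T'_{\E}\E\simeq\E[1]$.
\end{proof}

\begin{rem}
The functor $R\Psi_{h}$ takes \eqref{modification} to
$0\to\Lambda(1-e_{i})\Lambda\to\Lambda\to L_{i}\to0$. Thus the subsheaf
$\F^{h'}\subset\F^{h}$ is a geometric form of the tilting ideal of Iyama and
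Reiten \cite{ir}, whose relation to spherical twists is well known on the
algebraic side.
\end{rem}

\begin{thebibliography}{99}

\bibitem{bgl} D. Baer, W. Geigle and H. Lenzing, \emph{The preprojective
algebra of a tame hereditary Artin algebra}, Comm. Algebra 15 (1987).

\bibitem{bs} P. Balmer and M. Schlichting, \emph{Idempotent completion of
triangulated categories}, J. Algebra 236 (2001).

\bibitem{bgs} A. Beilinson, V. Ginzburg and W. Soergel, \emph{Koszul duality
patterns in representation theory}, J. Amer. Math. Soc. 9 (1996).

\bibitem{brav} C. Brav, \emph{The projective McKay correspondence},
arXiv:0812.0286.

\bibitem{bkr} T. Bridgeland, A. King and M. Reid, \emph{The McKay
correspondence as an equivalence of derived categories}, J. Amer. Math. Soc. 14
(2001).

\bibitem{bh} R.-O. Buchweitz and L. Hille, \emph{Hochschild (co-)homology of
schemes with tilting object}, arXiv:1003.4201.

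\bibitem{cbh} W. Crawley-Boevey and M. P. Holland, \emph{Noncommutative
deformations of Kleinian singularities}, Duke Math. J. 92 (1998).

\bibitem{ds} W. Donovan and E. Segal, \emph{Window shifts, flop equivalences
and Grassmannian twists}, arXiv:1206.0219.

\bibitem{hls} D. Halpern-Leistner and I. Shipman, \emph{Autoequivalences of
derived categories via geometric invariant theory}, arXiv:1303.5531.

\bibitem{ir} O. Iyama and I. Reiten, \emph{Fomin-Zelevinsky mutation and
tilting modules over Calabi-Yau algebras}, Amer. J. Math. 130 (2008).

\bibitem{kv} M. Kapranov and E. Vasserot, \emph{Kleinian singularities, derived
categories and Hall algebras}, Math. Ann. 316 (2000).

\bibitem{kir} A. Kirillov, Jr., \emph{McKay correspondence and equivariant
sheaves on $\PP$}, arXiv:math/0603359.

\bibitem{mov} A. Malkin, V. Ostrik and M. Vybornov, \emph{Quiver varieties and
Lusztig's algebra}, Adv. Math. 203 (2006).

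\bibitem{mck} J. McKay, \emph{Graphs, singularities, and finite groups}, Proc.
Sympos. Pure Math. 37 (1980).

\bibitem{rv} I. Reiten and M. Van den Bergh, \emph{Two-dimensional tame and
maximal orders of finite representation type}, Mem. Amer. Math. Soc. 80 (1989).

\bibitem{segal} E. Segal, \emph{Equivalences between GIT quotients of
Landau-Ginzburg B-models}, arXiv:0910.5534.

\bibitem{st} P. Seidel and R. Thomas, \emph{Braid group actions on derived
categories of coherent sheaves}, Duke Math. J. 108 (2001), arXiv:math/0001043.

\end{thebibliography}

\end{document}
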